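# A short proof of non-uniqueness for the fractal Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alibaud and Andreianov proved that bounded weak solutions of the fractal Burgers equation of order $\lambda\in(0,1)$ need not be unique. We give a short, self-contained proof by an iteration on trigonometric polynomials. It uses no entropy solutions, no fixed-point theorem and no compactness theorem. It also proves more: the initial datum $u_0=0$ has infinitely many bounded weak solutions, all strongly continuous in time.

## 1. Introduction

Fix $\lambda\in(0,1)$ and consider

$$
\partial_t u+\partial_x\Big(\frac{u^2}{2}\Big)+\mathcal L u=0\quad\text{in } Q=(0,\infty)\times\mathbb R,\qquad u(0,\cdot)=u_0. \tag{1}
$$

Here $\widehat{\mathcal L\varphi}(\xi)=|\xi|^\lambda\widehat\varphi(\xi)$, where $\widehat\varphi(\xi)=\int e^{-2\pi i x\xi}\varphi(x)\,dx$. As in [2], a *weak solution* is a function $u\in L^\infty(Q)$ such that

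$$
\iint_Q\Big(u\,\partial_t\varphi+\frac{u^2}{2}\,\partial_x\varphi-u\,\mathcal L\varphi\Big)+\int_{\mathbb R}u_0\,\varphi(0,\cdot)=0
\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\mathbb R). \tag{2}
$$

This makes sense because $\mathcal L\varphi\in L^1(Q)$. Indeed, the standard formula (see [9])

$$
\mathcal L\varphi(x)=-\int_{\mathbb R}\big(\varphi(x+z)-\varphi(x)\big)\,d\mu(z),\qquad d\mu=\frac{G_\lambda\,dz}{|z|^{1+\lambda}},\quad G_\lambda>0, \tag{3}
$$

gives $\|\mathcal L\varphi\|_{L^1}\le C(\|\varphi\|_{L^1}+\|\varphi'\|_{L^1})$ for $\varphi\in C_c^\infty(\mathbb R)$.

### Previous results

Alibaud [1] proved that (1) has a unique *entropy* solution for every $u_0\in L^\infty(\mathbb R)$. Alibaud and Andreianov then showed that the entropy condition cannot be dropped.

**Theorem A** ([2, Theorem 1.1]). *For every $\lambda\in(0,1)$ there is $u_0\in L^\infty(\mathbb R)$ for which (1) has more than one weak solution.*

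Their proof is the only one I know of. They solve a truncated viscous stationary problem by minimization and Schauder's theorem, and bound the solution by a maximum principle for odd functions. Two compactness arguments and an analysis of traces then produce a stationary weak solution with an upward jump. The second solution comes from the existence theory of [1]. To tell the two apart, they prove an Oleĭnik inequality by vanishing viscosity.

### What is new

**Theorem 1.** *Let $\lambda\in(0,1)$. Let $E:[0,\infty)\to[0,1]$ be smooth, with $E(0)=0$ and $E(t)>0$ for $t>0$. Then (1) with $u_0=0$ has a weak solution $u\in C([0,\infty);L^2_{\rm loc}(\mathbb R))$, $1$-periodic in $x$, such that*

$$
\frac12\int_0^1u(t,x)^2\,dx=E(t)\qquad\text{and}\qquad\|u(t,\cdot)\|_{L^\infty}\le 2\sqrt{E(t)}\qquad\text{for all }t\ge0 .
$$

The zero function is also a weak solution with $u_0=0$. Thus Theorem 1, with $E(t)=t/(1+t)$ for instance, implies Theorem A. Different choices of $E$ give different solutions.

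The whole proof is in Section 2. It uses none of the steps listed above and no result of [1] or [2]. Section 3 is an independent complement, which recovers a stationary solution with an upward jump in a few lines.

### Origin of the method

The argument is an elementary case of convex integration in the style of Nash [11] and De Lellis–Székelyhidi [6]. The iteration is modelled on the toy scheme $u_{k+1}=u_k+\frac12(1-u_k^2)\,s(N_kx)$ in the survey [7], where $s$ is an oscillating profile and the limit satisfies $|u|=1$. Prescribing the energy is also an idea from that theory. Separating frequencies to obtain exact orthogonality is the classical device of Riesz products.

Convex integration has been applied to inviscid scalar conservation laws [12], and weak fractional dissipation is treated as an error term for the Navier–Stokes equations in [5]. Nonzero solutions with zero data for one-dimensional dispersive equations, including KdV, are constructed in [4, 10]. The KdV solutions there are not square integrable, so they require a generalized meaning of $u^2$.

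## 2. Proof of Theorem 1

We integrate the equation once in $x$, which turns it into $\frac12u^2+Bu=E(t)$ with $B=\partial_x^{-1}(\partial_t+\mathcal L)$. Since $\lambda<1$, the operator $B$ is small on functions that oscillate rapidly in $x$. We can therefore add such oscillations, one after another, until the gap between the two sides closes.

Write $\langle f\rangle(t)=\int_0^1f(t,x)\,dx$.

### Step 1. The defect

Let $\mathcal P$ be the space of real-valued finite sums

$$
v(t,x)=\sum_{k\in\mathbb Z\setminus\{0\}}c_k(t)\,e^{2\pi ikx},\qquad c_k\in C_c^\infty((0,\infty)).
$$

The *frequencies* of a trigonometric sum are the $k$ whose coefficient is not identically zero. For $v\in\mathcal P$, define $Bv\in\mathcal P$ and the *defect* $D[v]$ by

$$
Bv=\sum_k\frac{c_k'(t)+|k|^\lambda c_k(t)}{2\pi ik}\,e^{2\pi ikx},\qquad D[v]=E(t)-\frac{v^2}{2}-Bv .
$$

Let $\varphi$ be a test function as in (2). By the definition of $\mathcal L$,
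$$\int e^{2\pi ikx}\,\mathcal L\varphi\,dx=|k|^\lambda\int e^{2\pi ikx}\,\varphi\,dx.$$
Since $v$ vanishes near $t=0$, integration by parts gives
$$\iint_Q(v\,\partial_t\varphi-v\,\mathcal L\varphi)=-\iint_Q(\partial_xBv)\,\varphi=\iint_QBv\,\partial_x\varphi.$$
Also $\iint_QE(t)\,\partial_x\varphi=0$. Hence

$$
\iint_Q\Big(v\,\partial_t\varphi+\frac{v^2}{2}\,\partial_x\varphi-v\,\mathcal L\varphi\Big)=-\iint_QD[v]\,\partial_x\varphi . \tag{4}
$$

Call $v\in\mathcal P$ a *subsolution* if

$$
|Bv|<E\quad\text{and}\quad D[v]>0\qquad\text{everywhere in }Q .
$$

For example, $v=0$ is a subsolution. Every subsolution satisfies $\frac12v^2+D[v]=E-Bv<2E$ in $Q$, so

$$
|v|\le2\sqrt E\le2\qquad\text{and}\qquad 0<D[v]\le2 . \tag{5}
$$

### Step 2. Adding one oscillation

**Lemma.** *Let $v$ be a subsolution with defect $D=D[v]$, and let $\chi\in C_c^\infty((0,\infty))$ with $0\le\chi\le1$. For every sufficiently large integer $N$, the function*

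$$
w=\tfrac14\,\chi(t)\,D(t,x)\cos(2\pi Nx)
$$

*has the following properties.*

* **(a)** *$w\in\mathcal P$, and its frequencies are larger in modulus than all those of $v$.*
* **(b)** *$\langle w^2\rangle=\frac1{32}\chi^2\langle D^2\rangle$.*
* **(c)** *$v+w$ is a subsolution.*

*Proof.* Both $v$ and $D$ are trigonometric polynomials in $x$. Let $K$ bound the moduli of their frequencies, and take $N>2K$. Write $\frac14\chi D=\sum_{|k|\le K}a_k(t)e^{2\pi ikx}$. The $a_k$ are smooth, supported in $\operatorname{supp}\chi$, and independent of $N$. Then

$$
w=\frac12\sum_{\pm}\sum_{|k|\le K}a_k(t)\,e^{2\pi i(k\pm N)x},
$$

and $|k\pm N|>K$. This proves (a).

For (b), use $\cos^2(2\pi Nx)=\frac12+\frac12\cos(4\pi Nx)$. The frequencies of $D^2$ have modulus at most $2K$, so $\langle D^2\cos(4\pi Nx)\rangle=0$.

For (c), the assumption $\lambda<1$ gives

$$
\|Bw\|_\infty\le\sum_\pm\sum_{|k|\le K}\frac{\|a_k'\|_\infty+|k\pm N|^\lambda\|a_k\|_\infty}{4\pi\,|k\pm N|}\longrightarrow0\qquad(N\to\infty). \tag{6}
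$$

By (5), $|w|\le D/4\le\frac12$, and so $|v+\frac w2|\le3$. Therefore

$$
D[v+w]=D-w\Big(v+\frac w2\Big)-Bw\ \ge\ \frac D4-|Bw|,
$$

while

$$
E-|B(v+w)|\ \ge\ (E-|Bv|)-|Bw| .
$$

The functions $D$ and $E-|Bv|$ are continuous, positive on $Q$, and periodic in $x$. They therefore have positive lower bounds on $\operatorname{supp}\chi\times\mathbb R$. By (6), both right-hand sides above are positive on this set when $N$ is large. In the rest of $Q$ they are positive because $Bw=0$ there. ∎

### Step 3. Iteration

For $n\ge1$ choose $\chi_n\in C_c^\infty((0,\infty))$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $[1/n,n]$. Starting from $v_1=0$, the Lemma gives subsolutions

$$
v_{n+1}=v_n+\tfrac14\,\chi_n\,D[v_n]\cos(2\pi N_nx).
$$

Since $\langle Bv_n\rangle=0$, the mean defect is

$$
d_n(t):=\langle D[v_n]\rangle=E(t)-\tfrac12\langle v_n^2\rangle\ \ge0 . \tag{7}
$$

It is continuous on $[0,\infty)$, and $d_n(0)=0$.

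By (a), the increments $v_{n+1}-v_n$ have pairwise disjoint sets of frequencies. They are therefore orthogonal in $L^2(0,1)$ at each time. For $m>n$ this gives

$$
\langle(v_m-v_n)^2\rangle=\langle v_m^2\rangle-\langle v_n^2\rangle=2\,(d_n-d_m). \tag{8}
$$

Taking $m=n+1$, and using (b) and the Cauchy–Schwarz inequality, we get

$$
d_n-d_{n+1}=\tfrac1{64}\,\chi_n^2\,\langle D[v_n]^2\rangle\ \ge\ \tfrac1{64}\,\chi_n^2\,d_n^2 . \tag{9}
$$

Fix $t>0$. The sequence $d_n(t)$ is nonnegative and nonincreasing, so the left side of (9) tends to $0$. Since $\chi_n(t)=1$ for large $n$, it follows that $d_n(t)\to0$. By Dini's theorem, $d_n\to0$ uniformly on every interval $[0,T]$.

By (8), the sequence $(v_n)$ is then Cauchy in $C([0,T];L^2(0,1))$ for every $T$. Let $u$ be its limit, extended periodically in $x$. From (5) and (7) we obtain $\|u(t,\cdot)\|_{L^\infty}\le2\sqrt{E(t)}$ and $\frac12\langle u^2\rangle=E$.

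Finally, put $v=v_n$ in (4). The right side tends to $0$, because $D[v_n]\ge0$ and its mean $d_n$ tends to $0$ locally uniformly. On the left, $|v_n|\le2$, and $v_n\to u$ almost everywhere along a subsequence. Dominated convergence gives (2) with $u_0=0$.

This proves Theorem 1, and hence Theorem A. ∎

**Remarks.**

1. The zero function is an entropy solution. By the uniqueness theorem of [1], none of the solutions in Theorem 1 is an entropy solution.
2. The construction uses $\lambda<1$ only in (6), through $|k|^\lambda/|k|\to0$. Some such restriction is necessary, since the problem is well posed for $1<\lambda\le2$; see [8] and the introduction of [2].

## 3. Complement: a stationary solution with an upward jump

This section is not needed for Theorem A or Theorem 1. The example in [2] has the additional feature of being stationary. An example of that kind also follows quickly from integrating the equation once in $x$.

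**Proposition 2.** *For every $\lambda\in(0,1)$ there is an odd, bounded, $1$-periodic stationary weak solution $v$ of (1) with $v(0^+)=-v(0^-)>0$. In particular, no Oleĭnik bound $\partial_xv\le C$ holds in $\mathcal D'(\mathbb R)$.*

*Proof.* With $\mu$ as in (3), put $A=\int\min(|z|,1)\,d\mu(z)$. This is finite because $0<\lambda<1$. Let $X\subset L^\infty(\mathbb R)$ be the closed subspace of odd $1$-periodic functions.

Each $w\in X$ has mean zero, so $\big|\int_x^{x+z}w\big|\le\min(|z|,1)\|w\|_\infty$. Hence

$$
Sw(x)=-\int_{\mathbb R}\Big(\int_x^{x+z}w(y)\,dy\Big)\,d\mu(z)
$$

defines a continuous, even, $1$-periodic function with $\|Sw\|_\infty\le A\|w\|_\infty$. Fubini's theorem, integration by parts and (3) give

$$
\int Sw\;\varphi'=-\int w\,\mathcal L\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R).
$$

On the ball $\{w\in X:\|w\|_\infty\le6A\}$ define

$$
\Phi(w)=\operatorname{sign}(\sin2\pi x)\,\sqrt{16A^2-2Sw}.
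$$

The radicand lies in $[4A^2,28A^2]$. So $\Phi$ maps the ball into itself, and its Lipschitz constant is at most $2A/(4A)=\frac12$. By Banach's contraction principle [3], it has a fixed point $v$.

This fixed point satisfies $\frac12v^2+Sv=8A^2$ almost everywhere. Multiplying by $\varphi'$ and integrating gives $\int\big(\frac12v^2\varphi'-v\,\mathcal L\varphi\big)=0$, so $v$ is a stationary weak solution. Since $Sv$ is continuous, $v(0^\pm)=\pm\sqrt{16A^2-2Sv(0)}$, and this square root is at least $2A$. ∎
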